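\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Nat}{\operatorname{\mathsf{Nat}}}
\newcommand{\Map}{\operatorname{\mathsf{Map}}}
\newcommand{\Fun}{\operatorname{\mathsf{Fun}}}
\newcommand{\Ind}{\operatorname{\mathsf{Ind}}}
\newcommand{\Pro}{\operatorname{\mathsf{Pro}}}
\newcommand{\fib}{\operatorname{\mathsf{fib}}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Bim}{{}_R\Mod_R}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\act}{\triangleright}
\newcommand{\lora}{\longrightarrow}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}

\begin{document}

\title{Full embedding theorems for abelian monoidal categories}
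\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{full embedding, monoidal category, bimodule, t-structure}
\subjclass[2020]{Primary 18E20, 18M05; Secondary 16D20, 18G80}

\begin{abstract}
A small abelian monoidal category has a full, right exact monoidal embedding into the bimodules over a ring if and only if its tensor product is right exact. The embedding can be chosen exact if there are enough flat objects. In general, an exact full embedding exists precisely when the category has one into the heart of a t-structure on a monoidal stable $\infty$-category. Finite examples show that right exactness does not imply this condition.
\end{abstract}

\maketitle

\section*{Introduction}

The Freyd--Mitchell theorem \cite{mitchell} represents a small abelian category by modules, through a functor which is exact, faithful and full. For a monoidal category one would like a functor with the same three properties which takes values in the bimodules over a ring $R$ and carries the tensor product to $\ot_R$.

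Ph\`ung H\^o Hai \cite[Theorems 3.2, 3.3]{hai} proved that a small abelian monoidal category with exact tensor product has a faithful right exact monoidal functor to bimodules. For rigid categories he showed that the functor is exact and extends to ind-objects. These theorems do not assert fullness. In the subsequent Tannakian work \cite{hai2,szlachanyi} the morphisms of the category are recovered with the help of an additional structure on the bimodules, the coaction of a bialgebroid. Albert, Dubut and Goubault \cite{adg} obtain fully faithful lax functors for certain framed bicategories, under an assumption which makes a unit object a compact projective generator. Full monoidal embeddings into bimodules over operator algebras are known for rigid $C^*$-tensor categories; see for example \cite{bhp,hhp}.

In this paper we determine when a small abelian monoidal category $\cat C$ has a full embedding. We show first that \emph{$\cat C$ has a full, faithful, right exact monoidal functor to bimodules if and only if its tensor product is right exact in each variable}. The functor can be chosen exact if $\cat C$ has enough flat objects on one side, and it extends to $\Ind\cat C$ with the same properties (Theorem \ref{thm:main}). In particular, the full monoidal analogue of the Freyd--Mitchell theorem holds for all the categories considered in \cite[Theorems 3.2, 3.3]{hai}.

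One might expect that right exactness alone suffices for an exact embedding. This is false. Over any field there is a finite abelian monoidal category with right exact tensor product which has no exact faithful monoidal functor to bimodules. There is another which has such a functor, but no full one (Theorem \ref{thm:example}). The missing condition is that the tensor product can be derived: \emph{$\cat C$ has an exact full monoidal embedding into bimodules if and only if it has one into the heart of a compatible t-structure on a monoidal stable $\infty$-category}. The same holds with the word ``full'' omitted on both sides (Theorem \ref{thm:criterion}). No flat or projective objects are assumed here.

As in \cite{hai}, we let $\cat C$ act on a module category and apply the Eilenberg--Watts theorem. Exactness then means that the free module is flat for the action, and fullness means that all natural transformations between the acting functors come from $\cat C$. In Section \ref{sec:modules} we obtain fullness by replacing the ring with a triangular matrix ring. Section \ref{sec:embedding} adapts Mitchell's construction of a progenerator to categories with an action. In Section \ref{sec:hearts} we create flat objects where there are none, by repeatedly gluing t-structures in the sense of \cite{bbd}. The last section contains the examples, which rest on a secondary operation similar to a Massey product.

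Rings are associative and unital. We write ${}_R\Mod$ for left modules and $\Bim$ for bimodules, the latter with the tensor product $\ot_R$. ``Small'' means essentially small. References to \cite{hai} follow the numbering of the arXiv version.

\section{Abelian monoidal categories and their actions}

\subsection{Conventions}
An \emph{abelian monoidal category} is an abelian category with a monoidal structure $(\ot,I)$ whose tensor product is biadditive. Functors between abelian categories are additive, and monoidal functors are strong. An \emph{embedding} is a faithful functor. A \emph{progenerator} of a cocomplete abelian category $\cat A$ is an object $P$ such that $\Hom(P,-)$ is exact and faithful and preserves direct sums. This functor is then an equivalence from $\cat A$ to ${}_R\Mod$, where $R=\End(P)^{\op}$.

\subsection{Actions}
An \emph{action} of an abelian monoidal category $\cat C$ on an abelian category $\cat M$ is a module category structure $\act:\cat C\times\cat M\to\cat M$ which is right exact in each variable. Let $\Nat_{\cat M}(X,Y)$ denote the group of natural transformations $X\act-\to Y\act-$. The action is \emph{faithful}, resp.\ \emph{fully faithful}, if the map
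\[
\Hom(X,Y)\lora\Nat_{\cat M}(X,Y),\qquad f\longmapsto f\act-,
\]
is injective, resp.\ bijective, for all $X,Y$.

An object $v\in\cat M$ is \emph{flat} if $-\act v:\cat C\to\cat M$ is exact. We say that $\cat M$ has \emph{enough flat objects} if each object is a quotient of a flat one. If the tensor product of $\cat C$ is right exact in each variable, then $\cat C$ acts on itself, and $v$ is flat when $-\ot v$ is exact.

\begin{lem}\label{lem:covers}
Suppose that each object of $\cat M$ is a quotient of an object $v$ for which $-\act v$ is an embedding, resp.\ a full embedding. Then the action is faithful, resp.\ fully faithful.
\end{lem}

\begin{proof}
Faithfulness is clear. In the second case let $\eta\in\Nat_{\cat M}(X,Y)$. For each $v$ as in the statement there is a unique $f_v:X\to Y$ with $\eta_v=f_v\act v$. If $v\to m$ is an epimorphism, so is $X\act v\to X\act m$, and naturality gives $\eta_m=f_v\act m$. Given two such objects $v,v'$, choose a third one $v''$ mapping onto $v\oplus v'$. Both $v$ and $v'$ are quotients of $v''$, so $f_v=f_{v''}=f_{v'}$. Thus $f_v$ is independent of $v$, and it induces $\eta$.
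\end{proof}

\subsection{Ind-objects and pro-objects}\label{sec:ind}
We use the following standard facts about a small abelian category $\cat M$; see \cite[Chapter 6 and \S8.6]{ks}. The category $\Ind\cat M$ is a Grothendieck category, and $\cat M\to\Ind\cat M$ is an exact full embedding. For $m\in\cat M$ the functor $\Hom(m,-)$ preserves filtered colimits. Each short exact sequence in $\Ind\cat M$ is a filtered colimit of short exact sequences in $\cat M$. Hence projective objects of $\cat M$ remain projective in $\Ind\cat M$.

Functors of one or several variables, and their natural transformations, extend uniquely to ind-objects so as to preserve filtered colimits in each variable. The extension inherits left exactness and right exactness, and a full embedding extends to a full embedding. In particular actions and monoidal structures extend.

The dual statements hold for $\Pro\cat M=(\Ind\cat M^{\op})^{\op}$. This category has exact cofiltered limits and enough projective objects.

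\section{Actions on module categories}\label{sec:modules}

The Eilenberg--Watts theorem \cite{eilenberg,watts} states that $N\mapsto N\ot_R-$ is a monoidal equivalence from $\Bim$ to the category of colimit preserving endofunctors of ${}_R\Mod$. Its inverse is evaluation at $R$. We use it in the following form.

\begin{lem}\label{lem:watts}
Let $\cat C$ act on a cocomplete abelian category $\cat B$ with a progenerator $Q$, and suppose that each $X\act-$ preserves colimits. Put $R=\End(Q)^{\op}$. Then
\[
\omega:\cat C\lora\Bim,\qquad \omega(X)=\Hom(Q,X\act Q),
\]
is a right exact monoidal functor. It is exact if $Q$ is flat. It is an embedding, resp.\ a full embedding, if the action is faithful, resp.\ fully faithful.
\end{lem}

\begin{proof}
Identify $\cat B$ with ${}_R\Mod$. Then $\omega$ is the composite of $X\mapsto X\act-$ with the Eilenberg--Watts equivalence, and $\Hom(Q,-)$ is exact.
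\end{proof}

Now let $\cat A$ be a cocomplete abelian monoidal category with a progenerator $P$, whose tensor product preserves colimits in each variable. Applying the lemma to the action of $\cat A$ on itself gives the functor of \cite[Corollary 2.5]{hai}. To obtain a full functor we let $\cat A$ act on a larger category, which also records right multiplication by $P$.

Let $\cat B$ be the category of triples $(U,V,\varphi)$ with $U,V\in\cat A$ and $\varphi:U\ot P\to V$. Its morphisms are the pairs of morphisms commuting with the maps $\varphi$. Since $-\ot P$ preserves colimits, $\cat B$ is cocomplete and abelian, with kernels and colimits computed componentwise. Put
\[
L(U)=(U,U\ot P,\id),\qquad J(V)=(0,V,0).
\]
The functors $L$ and $J$ are fully faithful, and they are left adjoint to the two projections $\cat B\to\cat A$. Therefore $Q=L(P)\oplus J(P)$ is a progenerator of $\cat B$. Its endomorphism ring is a triangular matrix ring,
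\[
\End(Q)\cong\begin{pmatrix}S&T\\0&S\end{pmatrix},\qquad S=\End(P),\quad T=\Hom(P,P\ot P).
\]
Suppressing associators, we define an action of $\cat A$ on $\cat B$ by
\[
X\act(U,V,\varphi)=(X\ot U,\ X\ot V,\ X\ot\varphi).
\]
It preserves colimits in each variable, and it commutes with $L$ and $J$.

\begin{thm}\label{thm:triangular}
With this notation and $R=\End(Q)^{\op}$, the functor $X\mapsto\Hom(Q,X\act Q)$ is a colimit preserving full monoidal embedding $\cat A\to\Bim$. It is exact if $-\ot P$ is exact.
\end{thm}

\begin{proof}
The functor preserves colimits because $-\act Q$ and $\Hom(Q,-)$ do. The components of $X\act Q$ are direct sums of $X\ot P$ and $X\ot P\ot P$, so $Q$ is flat if $-\ot P$ is exact. By Lemma \ref{lem:watts} it remains to show that the action is fully faithful.

Let $\eta\in\Nat_{\cat B}(X,Y)$. Then $\eta_{L(U)}=L(a_U)$ and $\eta_{J(V)}=J(b_V)$ for unique $a,b\in\Nat_{\cat A}(X,Y)$. Naturality for the morphism $(0,\id):J(U\ot P)\to L(U)$ gives
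\begin{equation}\label{eq:ab}
b_{U\ot P}=a_U\ot\id_P .
\end{equation}
If $\eta=f\act-$, then $a_I=f\ot\id_I$. So the action is faithful, and it suffices to prove that $a_I=0$ implies $\eta=0$.

If $a_I=0$, then $b_P=0$ by \eqref{eq:ab}. Each object of $\cat A$ is a quotient of a direct sum of copies of $P$, and $X\ot-$ preserves colimits. Hence $b=0$, and \eqref{eq:ab} gives $a_U\ot\id_P=0$ for all $U$. The functor $-\ot P$ is faithful, since $I$ is a quotient of a direct sum of copies of $P$. Thus $a=0$ and $\eta_Q=0$. As $Q$ generates $\cat B$, we get $\eta=0$.
\end{proof}

\section{A full embedding theorem for small abelian monoidal categories}\label{sec:embedding}

\subsection{Adjoining a progenerator}
The next construction follows Mitchell \cite{mitchell}. We have to keep track of the action, of its natural transformations and of flatness.

\begin{pro}\label{pro:enlarge}
Let a small abelian monoidal category $\cat C$ act on a small abelian category $\cat M$. There are a cocomplete abelian category $\cat A$ with a progenerator $P$, an action of $\cat C$ on $\cat A$ by colimit preserving functors, and an exact full embedding $\cat M\to\cat A$ commuting with the actions, with the following properties.
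\begin{enumerate}
\item The restriction maps $\Nat_{\cat A}(X,Y)\to\Nat_{\cat M}(X,Y)$ are injective.
\item If $\cat M$ has enough flat objects, then $P$ is flat.
\item If $\cat M$ is $\cat C$ acting on itself, then $\cat A$ can be taken monoidal, with tensor product preserving colimits in each variable, and $\cat C\to\cat A$ extends to an exact, colimit preserving, full monoidal embedding $\Ind\cat C\to\cat A$. If moreover $\cat C$ has enough flat objects, then $-\ot P$ is exact on $\cat A$.
\end{enumerate}
\end{pro}

\begin{proof}
Extend the action to $\Pro\cat M$. Choose a small full subcategory $\cat M_1\subset\Pro\cat M$ which contains $\cat M$ and is closed under finite sums, kernels, cokernels and the action. We also require each object of $\cat M_1$ to be a quotient of an object of $\cat M_1$ which is projective in $\Pro\cat M$. In case (3) we require $\cat M_1$ to be closed under $\ot$. Such a subcategory is obtained by adjoining the required objects in countably many steps. We may assume that its objects form a set. Let $\mathcal P$ be the set of those which are projective in $\Pro\cat M$.

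The objects of $\mathcal P$ are projective generators of $\Ind\cat M_1$. Let $\kappa$ be an infinite cardinal bounding the number of morphisms of $\cat M_1$. In $\Ind\cat M_1$ form
\[
P=\bigoplus_{E\in\mathcal P}E^{(\kappa)},
\]
and let $\cat M_2$ be the full subcategory of quotients of $P$. It is small. An object $N$ belongs to $\cat M_2$ if and only if $|\Hom(E,N)|\le\kappa$ for all $E\in\mathcal P$. Indeed, this bound holds for $P$ and passes to quotients. Conversely, if it holds for $N$, then the sum of all morphisms $E\to N$ presents $N$ as a quotient of $P$.

Consequently $\cat M_2$ contains $\cat M_1$ and is closed under subobjects, quotients and sums of at most $\kappa$ objects. Each $X\act P$ is a sum of at most $\kappa$ objects of $\cat M_1$, and so is $P\ot P$ in case (3). By right exactness, $\cat M_2$ is closed under the action, and under $\ot$ in case (3).

Put $\cat A=\Ind\cat M_2$. Since $P$ is projective in $\cat M_2$ and maps onto each of its objects, $P$ is a progenerator of $\cat A$. The extended functors $X\act-$ are right exact and preserve filtered colimits, so they preserve all colimits. The same applies to the tensor product in case (3). There $\cat C\to\cat M_2$ is an exact full monoidal embedding, and its extension to ind-objects has the stated properties by \S\ref{sec:ind}.

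To prove (1), let $\eta\in\Nat_{\cat A}(X,Y)$ vanish on $\cat M$. An object $N\in\cat M_1$ is a cofiltered limit in $\Pro\cat M$ of objects $m_i\in\cat M$, and $Y\act N=\varprojlim Y\act m_i$. Naturality for the maps $N\to m_i$ gives $\eta_N=0$. Next, $X\act P$ is a direct sum in $\cat M_2$ of objects $X\act E$ with $E\in\mathcal P$, so $\eta_P=0$. As $P$ generates $\cat A$, we get $\eta=0$.

Finally suppose that $\cat M$ has enough flat objects, and let $E\in\mathcal P$. The pro-object $E$ is the limit of the cofiltered system of all morphisms $E\to m$ with $m\in\cat M$. By projectivity, each of these factors through a flat object of $\cat M$. Thus $E$ is a cofiltered limit of flat objects $v_i$, and $-\act E=\varprojlim(-\act v_i)$ is exact. Direct sums are exact in $\Ind\cat M_1$, so $P$ is flat. This proves (2).

In case (3), each $-\ot v_i$ is exact on $\Pro\cat C$. Hence $-\ot E$ is exact on $\cat M_1$, and therefore on $\Ind\cat M_1$. It follows that $-\ot P$ is exact on $\cat M_2$, and so on $\cat A$.
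\end{proof}

\subsection{The embedding theorem}

\begin{thm}\label{thm:main}
A small abelian monoidal category $\cat C$ has a right exact full monoidal embedding into $\Bim$ for some ring $R$ if and only if its tensor product is right exact in each variable. In that case the embedding can be chosen to extend to a colimit preserving full monoidal embedding of $\Ind\cat C$.

Suppose in addition that each object of $\cat C$ is a quotient of an object $v$ with $-\ot v$ exact, or that each object is a quotient of an object $v$ with $v\ot-$ exact. Then the embedding and its extension can be chosen exact.
\end{thm}

\begin{proof}
Let $\omega$ be a right exact full monoidal embedding, and let $X'\to X\to X''\to0$ be exact. Since $\ot_R$ is right exact, $\omega$ sends
\[
X'\ot Y\lora X\ot Y\lora X''\ot Y\lora0
\]
to an exact sequence. A fully faithful functor reflects cokernels, so $-\ot Y$ is right exact. The other variable is treated in the same way.

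Conversely, compose the embedding $\Ind\cat C\to\cat A$ of Proposition \ref{pro:enlarge}(3) with that of Theorem \ref{thm:triangular}. The composite is exact under the first flatness assumption. Under the second, apply this to the reversed tensor product and replace $R$ by $R^{\op}$.
\end{proof}

\begin{cor}
A small abelian monoidal category with exact tensor product has an exact full monoidal embedding into some $\Bim$. If the category is rigid, the bimodules in the image are finitely generated and projective on both sides.
\end{cor}

\begin{proof}
All objects are flat, so the theorem applies. Monoidal functors preserve duals, and a bimodule with both duals is finitely generated and projective on both sides.
\end{proof}

\noindent{\it Remark.} A full monoidal embedding $\omega$ identifies $\End(I)$ with the centre of $R$. If $\cat C$ is linear over a commutative ring $K$ and $\ot$ is $K$-bilinear, then $R$ becomes a $K$-algebra, $K$ acts centrally on each $\omega(X)$, and $\omega$ is $K$-linear. This applies also to the embeddings constructed in the next section.

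\section{Hearts and the existence of exact embeddings}\label{sec:hearts}

\subsection{Monoidal hearts}\label{sec:heartdef}
We use the language of \cite{lurie} and index t-structures homologically. Let $\DD$ be a locally small stable $\infty$-category with a monoidal structure which is exact in each variable. A t-structure on $\DD$ is \emph{compatible} if $\DD_{\ge0}$ contains the unit $\mathbf 1$ and is closed under $\ot$. Its heart $\DD^\heartsuit$ is then an abelian monoidal category, with tensor product $\pi_0(X\ot Y)$ and unit $\pi_0\mathbf 1$; see \cite[\S2.2.1]{lurie}. We call such a category a \emph{monoidal heart}.

Assume that $\DD$ is small. By a \emph{t-module} we mean a small stable $\infty$-category $\MM$ with a t-structure and a left $\DD$-module structure $\act$, exact in each variable, such that $\DD_{\ge0}\act\MM_{\ge0}\subset\MM_{\ge0}$. An example is $\DD$ itself. For $X\in\DD_{\ge0}$ and $m\in\MM_{\ge0}$ we have
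\begin{equation}\label{eq:pi0}
\pi_0(X\act m)\cong\pi_0(\pi_0X\act\pi_0m),
\end{equation}
because the fibres of $X\to\pi_0X$ and $m\to\pi_0m$ lie in degrees $\ge1$. Thus $(X,m)\mapsto\pi_0(X\act m)$ is an action of $\DD^\heartsuit$ on $\MM^\heartsuit$. It is right exact in each variable by the long exact sequence of homotopy objects.

An \emph{extension} of a t-module is a $\DD$-linear, t-exact, fully faithful functor from it to another t-module. An object $v\in\MM_{\ge0}$ is \emph{generic} if $-\act v:\DD\to\MM$ is t-exact and fully faithful. Extensions preserve generic objects.

Limits and filtered colimits of $\DD$-modules are computed on the underlying $\infty$-categories \cite[\S4.2.3]{lurie}. In particular, the colimit of a well-ordered chain of extensions is a t-module which extends each term. Its t-structure is the union of the given ones.

\subsection{Adjoining flat covers}
We recall the gluing theorem \cite[1.4.10]{bbd}. Let
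\[
\mathcal T'\xrightarrow{\ i\ }\mathcal T\xrightarrow{\ j^*\ }\mathcal T''
\]
be a recollement of triangulated categories. This means that there are adjunctions $i^*\dashv i\dashv i^!$ and $j_!\dashv j^*\dashv j_*$, that $i,j_!,j_*$ are fully faithful, that $j^*i=0$, and that the adjunction maps extend to distinguished triangles
\[
j_!j^*A\to A\to ii^*A\to,\qquad ii^!A\to A\to j_*j^*A\to .
\]
Given t-structures on $\mathcal T'$ and $\mathcal T''$, the following is a t-structure on $\mathcal T$:
\begin{equation}\label{eq:glue}
\begin{aligned}
\mathcal T_{\ge0}&=\{A: j^*A\in\mathcal T''_{\ge0},\ i^*A\in\mathcal T'_{\ge0}\},\\
\mathcal T_{\le0}&=\{A: j^*A\in\mathcal T''_{\le0},\ i^!A\in\mathcal T'_{\le0}\}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:glue}
Let $\MM$ be a t-module and $m\in\MM^\heartsuit$. There are an extension $i:\MM\to\MM'$ and a generic object $v\in\MM'$ such that $i(m)$ is a quotient of $\pi_0v$ in the heart of $\MM'$.
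\end{lem}

\begin{proof}
The functor $-\act m:\DD\to\MM$ is $\DD$-linear, and so is the target projection $\Fun(\Delta^1,\MM)\to\MM$. Form the pullback of $\DD$-modules
\[
\MM'=\DD\times_{\MM}\Fun(\Delta^1,\MM).
\]
Its objects are the triples $(Y,n,\varphi)$ with $Y\in\DD$, $n\in\MM$ and $\varphi:n\to Y\act m$. It is small and stable. Finite limits, finite colimits and the action are computed componentwise. The space of maps from $(Y,n,\varphi)$ to $(Y',n',\varphi')$ is
\begin{equation}\label{eq:maps}
\Map(Y,Y')\times_{\Map(n,\,Y'\act m)}\Map(n,n').
\end{equation}
Define functors by
\begin{align*}
i(n)&=(0,n,0),& i^*(Y,n,\varphi)&=n,& i^!(Y,n,\varphi)&=\fib\varphi,\\
j^*(Y,n,\varphi)&=Y,& j_!(Y)&=(Y,0,0),& j_*(Y)&=(Y,Y\act m,\id).
\end{align*}
Formula \eqref{eq:maps} gives the four adjunctions and shows that $i,j_!,j_*$ are fully faithful. The two triangles are componentwise fibre sequences. We therefore have a recollement, and we give $\MM'$ the t-structure \eqref{eq:glue}.

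A triple lies in $\MM'_{\ge0}$ exactly when $Y\in\DD_{\ge0}$ and $n\in\MM_{\ge0}$. Hence $\MM'$ is a t-module. The functor $i$ is t-exact, since $i^*i=i^!i=\id$ and $j^*i=0$. It is $\DD$-linear, being inverse to the projection $i^*$ on the submodule of triples with $Y=0$. So $i$ is an extension.

Put $v=j_*(\mathbf 1)=(\mathbf 1,m,\id)$. Then $-\act v\simeq j_*$, which is fully faithful. It preserves $\ge0$ because $i^*j_*Y=Y\act m$, and it preserves $\le0$ because $i^!j_*=0$. Thus $v$ is generic. Finally, the morphism $v\to ii^*v=i(m)$ has fibre $(\mathbf 1,0,0)\in\MM'_{\ge0}$. Hence $\pi_0v\to i(m)$ is an epimorphism.
\end{proof}

\begin{pro}\label{pro:heart}
If $\DD$ is small, then $\DD^\heartsuit$ acts on a small abelian category $\cat M$ in which each object is a quotient of an object $w$ such that $-\act w:\DD^\heartsuit\to\cat M$ is an exact full embedding.
\end{pro}

\begin{proof}
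Given a t-module $\MM$, well-order the isomorphism classes in its heart. Apply Lemma \ref{lem:glue} to them successively, taking colimits at limit ordinals. This gives an extension $\MM\to\MM^+$ in which each object of $\MM^\heartsuit$ is a quotient of $\pi_0v$ for some generic $v$.

Let $\MM_\infty$ be the colimit of $\DD\to\DD^+\to\DD^{++}\to\cdots$, and let $\cat M$ be its heart. Each object of $\cat M$ comes from a finite stage, so it is a quotient of some $w=\pi_0v$ with $v$ generic. For $X\in\DD^\heartsuit$ the object $X\act v$ lies in the heart, and \eqref{eq:pi0} gives
\[
\pi_0(X\act w)\cong\pi_0(X\act v)=X\act v .
\]
So the action on $w$ is the restriction to the hearts of a t-exact fully faithful functor. It is therefore an exact full embedding.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
For a small abelian monoidal category $\cat C$ the following are equivalent.
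\begin{enumerate}
\item[(a)] $\cat C$ has an exact full monoidal embedding into $\Bim$ for some ring $R$.
\item[(b)] $\cat C$ has an exact full monoidal embedding into a monoidal heart.
\item[(c)] $\cat C$ acts on a small abelian category $\cat M$ in which each object is a quotient of an object $w$ such that $-\act w$ is an exact full embedding.
\end{enumerate}
The three conditions obtained by deleting the word ``full'' are also equivalent.
\end{thm}

\begin{proof}
We treat both versions together.

(a)$\Rightarrow$(b). We recall why $\Bim$ is a monoidal heart; see \cite[\S\S4.4, 4.6.3, 7.1.1, 7.2.1]{lurie}. Let $\DD$ be the $\infty$-category of bimodule spectra over the Eilenberg--Mac Lane ring spectrum $HR$, with the tensor product over $HR$. These are the modules over a connective ring spectrum whose $\pi_0$ is $R\ot_{\mathbb Z}R^{\op}$. So the standard t-structure has heart $\Bim$. If $M$ and $N$ are connective, then $M\ot_{HR}N$ is connective and its $\pi_0$ is $\pi_0M\ot_R\pi_0N$. Thus the t-structure is compatible and induces the usual monoidal structure on $\Bim$.

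(b)$\Rightarrow$(c). Let $\cat C\to\DD^\heartsuit$ be the embedding. Replace $\DD$ by the smallest full stable subcategory which contains $\mathbf 1$ and the image of $\cat C$ and is closed under $\ot$ and truncations. This subcategory is small and inherits a compatible t-structure. Now restrict the action of Proposition \ref{pro:heart} to $\cat C$.

(c)$\Rightarrow$(a). The category $\cat M$ has enough flat objects. By Lemma \ref{lem:covers} the action on it is fully faithful, resp.\ faithful. Take $\cat A$ and $P$ from Proposition \ref{pro:enlarge}, so that $P$ is flat. In the sequence
\[
\Hom(X,Y)\lora\Nat_{\cat A}(X,Y)\lora\Nat_{\cat M}(X,Y)
\]
the second map is injective and the composite is bijective, resp.\ injective. Hence the first map is bijective, resp.\ injective. Lemma \ref{lem:watts} now gives the embedding.
\end{proof}

\section{Finite categories without an exact full embedding}

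\subsection{Construction}
Let $k$ be a field and $H=k[t]/(t^2)$. We regard vector spaces as $H$-modules with $t=0$, and write $\overline U=U/tU$. For $i=0,1,5$ let $\cat C_i$ be the category of finite dimensional vector spaces. For $i=2,3,4$ let it be the category of finite dimensional $H$-modules. For $n=4,5$ put
\[
\cat C^{(n)}=\cat C_0\oplus\dots\oplus\cat C_n,
\]
and write $U_i$ for the module $U$ placed in degree $i$. The product $U_i\odot V_j$ is zero if $i+j>n$. Otherwise it lies in degree $i+j$ and is given by the following table, in which tensor products are over $k$.
\[
\begin{array}{l|l|l}
\text{degrees}&U_i\odot V_j&\text{action of }t\\ \hline
ij=0\ \text{ or }\ i+j\le3&U\ot V&t\ot1+1\ot t\\
i=j=2&(U\ot V)/\operatorname{im}(t\ot1+1\ot t)&t\ot1\\
\text{all other cases}&\overline U\ot\overline V&0
\end{array}
\]
In the first row $t$ vanishes on at least one factor, so the indicated operator has square zero. The product is $k$-bilinear and right exact in each variable.

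The two bracketings of $U_i\odot V_j\odot W_l$ are the same quotient of $U\ot V\ot W$, with the same action of $t$. This is clear if one of the degrees is zero, or if $i+j+l>n$. In all other cases both bracketings equal $\overline U\ot\overline V\ot\overline W$ with $t=0$. For total degree $3$ or $4$ this is read off from the table, at most one factor having degree $2$ and the others degree $1$. For total degree $5$ it follows from the identity $\overline{U_i\odot V_j}=\overline U\ot\overline V$, valid for $i,j>0$ and $i+j\le n$.

The associativity and unit constraints of vector spaces therefore descend to these quotients, and so do the coherence identities. Thus $\cat C^{(n)}$ is an abelian monoidal category with unit $k_0$. In characteristic $2$ the flip of tensor factors makes it symmetric.

\subsection{A canonical splitting}
In each of the degrees $2,3,4$ we have the non-split exact sequence
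\[
0\lora k\xrightarrow{\ \iota\ }H\xrightarrow{\ \pi\ }k\lora0,\qquad\iota(1)=t .
\]

\begin{lem}\label{lem:split}
Let $n=4$ or $5$, and let $F:\cat C^{(n)}\to\Bim$ be an exact monoidal functor. Then $F(\iota):F(k_4)\to F(H_4)$ is a split monomorphism of bimodules.
\end{lem}

\begin{proof}
We make the evident identifications $k_i\odot k_j=k_{i+j}$ and $k_1\odot H_2=H_3=H_2\odot k_1$. We identify $H_2\odot H_2$ with $H_4$ by $h\ot1\mapsto h$, so that $1\ot t$ corresponds to $-t$.

Write the maps $F(U)\ot_RF(V)\to F(U\odot V)$ as multiplication, and write $\iota,\pi$ for $F(\iota),F(\pi)$. Multiplication of elements of the $F(k_i)$ is associative. By naturality, $\pi$ is multiplicative on the products used below. Naturality also gives, for $x\in F(k_1)$, $a\in F(k_2)$ and $q\in F(H_2)$,
\begin{equation}\label{eq:rules}
\begin{aligned}
\iota(a)\,x&=\iota(ax),&\qquad x\,\iota(a)&=\iota(xa),\\
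\iota(a)\,q&=\iota(a\,\pi(q)),& q\,\iota(a)&=-\iota(\pi(q)\,a).
\end{aligned}
\end{equation}

Let $x_1,\dots,x_4\in F(k_1)$. Since $F$ is exact, we can choose $q_1,q_2,q_3\in F(H_2)$ with $\pi(q_i)=x_ix_{i+1}$, and there are unique $s_1,s_2\in F(k_3)$ with
\[
\iota(s_1)=q_1x_3-x_1q_2,\qquad\iota(s_2)=q_2x_4-x_2q_3 .
\]
Put
\[
\sigma(x_1,x_2,x_3,x_4)=q_1q_3-\iota(s_1x_4+x_1s_2)\in F(H_4).
\]
This element does not depend on the choices. Indeed, by \eqref{eq:rules}, adding $\iota(a)$ to one of the lifts changes the terms by the following amounts, and in each row the last two entries agree.
\[
\begin{array}{c|c|c|c|c}
\text{lift}&s_1&s_2&q_1q_3&\iota(s_1x_4+x_1s_2)\\ \hline
q_1&ax_3&0&\iota(ax_3x_4)&\iota(ax_3x_4)\\
q_2&-x_1a&ax_4&0&0\\
q_3&0&-x_2a&-\iota(x_1x_2a)&-\iota(x_1x_2a)
\end{array}
\]

The map $\sigma$ is additive in each $x_i$: add the lifts which involve $x_i$ and keep the others fixed. It is also $R$-balanced. For $r\in R$, the two quadruples in each row below give the same value of $\sigma$, as one sees by using the indicated lifts.
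\[
\begin{array}{ll|ll}
(x_1r,x_2,x_3,x_4)&(q_1,q_2,q_3)&(x_1,rx_2,x_3,x_4)&(q_1,rq_2,q_3)\\
(x_1,x_2r,x_3,x_4)&(q_1r,q_2,q_3)&(x_1,x_2,rx_3,x_4)&(q_1,q_2,rq_3)\\
(x_1,x_2,x_3r,x_4)&(q_1,q_2r,q_3)&(x_1,x_2,x_3,rx_4)&(q_1,q_2,q_3)
\end{array}
\]
The lifts $rq_1$ and $q_3r$ show in the same way that $\sigma$ is left linear in $x_1$ and right linear in $x_4$. Thus $\sigma$ defines a bimodule map
\[
F(k_4)\cong F(k_1)^{\ot_R4}\lora F(H_4).
\]
Since $\pi\sigma(x_1,x_2,x_3,x_4)=x_1x_2x_3x_4$, it is a section of $\pi$.
\end{proof}

\begin{thm}\label{thm:example}
The tensor products of $\cat C^{(4)}$ and $\cat C^{(5)}$ are right exact in each variable, but the following statements hold.
\begin{enumerate}
\item $\cat C^{(5)}$ has no exact monoidal embedding into the bimodules over any ring.
\item $\cat C^{(4)}$ has an exact monoidal embedding into the bimodules over a ring, but it has no exact full one.
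\end{enumerate}
Neither category is a monoidal heart.
\end{thm}

\begin{proof}
(1) The morphism $\iota\odot k_1:k_4\odot k_1\to H_4\odot k_1$ is the map $k\to H/tH$ induced by $\iota$. It is zero, and its source is $k_5$. By Lemma \ref{lem:split}, an exact monoidal functor $F$ sends it to a split monomorphism. Hence $F(k_5)=0$, and $F$ is not faithful.

(2) A full embedding reflects split monomorphisms. Since $k_4\to H_4$ does not split, Lemma \ref{lem:split} excludes an exact full monoidal embedding.

To construct an exact embedding, let $R=R_0\times\dots\times R_4$, where $R_0=R_4=k$ and $R_i=k[z_i]$ for $i=1,2,3$. Put $z_0=z_4=0$. For $U$ of degree $0$ set $F(U)=U\ot_kR$. For $U$ of degree $d>0$ set $F(U)=\bigoplus_{j-i=d}F_{ij}(U)$, where $0\le i<j\le4$ and $F_{ij}(U)$ is the following $R_i$-$R_j$-bimodule:
\[
F_{04}(U)=U,\qquad F_{ij}(U)=(R_i\ot_kU\ot_kR_j)/(z_j-z_i-t)\quad\text{otherwise}.
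\]
As a vector space, $F_{ij}(U)$ is naturally isomorphic to $U$ if $i=0$ or $j=4$, and to $R_i\ot_kU$ otherwise. So $F$ is exact and faithful.

For $i<j<l$, eliminating $z_j$ gives
\[
F_{ij}(U)\ot_{R_j}F_{jl}(V)\cong
\frac{R_i\ot_kU\ot_kV\ot_kR_l}{(z_l-z_i-t\ot1-1\ot t)} .
\]
If $(i,l)\ne(0,4)$, the right side is $F_{il}(U\odot V)$ by the first row of the table defining $\odot$. If $(i,l)=(0,4)$, it is $(U\ot V)/\operatorname{im}(t\ot1+1\ot t)$. This is the underlying space of $U\odot V$ for each of the pairs of degrees $(1,3)$, $(2,2)$, $(3,1)$.

Together with the evident isomorphisms for a factor of degree zero, these give natural isomorphisms $F(U)\ot_RF(V)\cong F(U\odot V)$. Both sides vanish in total degree greater than $4$. The isomorphisms send the class of $u\ot v$ to the class of $u\ot v$. They are associative, because the classes of $u\ot v\ot w$ generate each component of a triple product as a bimodule. They are clearly unital. Thus $F$ is an exact monoidal embedding.

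The last assertion follows from (1), (2) and Theorem \ref{thm:criterion}.
\end{proof}

\end{document}
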